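\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Slow}{\operatorname{Slow}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\ncm}{\overline{\langle\mu\rangle}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}

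\title{Locally Finite Invariant Random Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct an infinite, finitely generated group that is the normal closure of an ergodic invariant random subgroup concentrated on locally finite subgroups. Thus, unlike amenability, neither local ellipticity nor elementary amenability passes from an invariant random subgroup to its normal closure. The group is residually finite, torsion and amenable, and has asymptotic dimension one. In particular, an amenable group of finite asymptotic dimension need not be elementary amenable. We also exhibit a non-trivial ergodic compact invariant random subgroup in a locally compact group without non-trivial compact normal subgroups.
\end{abstract}

\section{Introduction}

Let $G$ be a locally compact second countable group and let $\Sub(G)$ be its space of closed subgroups, with the Chabauty topology. A Borel probability measure on $\Sub(G)$ that is preserved by conjugation is called an \emph{invariant random subgroup} (IRS) \cite{AGV}. The basic examples are the Dirac mass at a closed normal subgroup and the law of the stabiliser of a random point in a probability measure preserving action. We call an IRS $\mu$ compact, amenable, locally finite, and so on, if $\mu$-almost every subgroup has that property. The smallest closed subgroup containing $\mu$-almost every subgroup is the \emph{normal closure} of $\mu$, denoted $\ncm$.

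Many classes of groups come with a radical, a normal subgroup containing all normal subgroups in the class. It is natural to expect the radical to contain every IRS in the class as well. The model is the theorem of Bader--Duchesne--L\'ecureux \cite{BDL}: \emph{the normal closure of an amenable IRS is amenable.} Cohen--Gl\"ockner--Goffer--Lederle \cite{CGGL} recently studied compact IRSs from this point of view. Among other results, they proved that an ergodic compact IRS has compact normal closure in real Lie groups, in compactly generated $p$-adic Lie groups and in hyperbolic groups. The present paper is about a question suggested by both works.

\begin{question*}
If an IRS is amenable for an elementary reason, is its normal closure also amenable for an elementary reason?
\end{question*}

To make this precise we recall some terminology; see \cite[Section 2]{Cor} and \cite{Chou}. The \emph{polycompact radical} $\calW(G)$ is the union of the compact normal subgroups of $G$. A group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup; for discrete groups this means locally finite. There is a largest locally elliptic normal subgroup $\calE(G)$. The \emph{elementary amenable} groups form the smallest class that contains all finite and all abelian groups and is closed under subgroups, quotients, extensions and directed unions. Consider the following statements about an IRS $\mu$ of $G$.

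\begin{enumerate}[label=(\arabic*)]
\item\label{cpt} If $\mu$ is compact, then $\ncm\le\overline{\calW(G)}$.
\item\label{ell} If $\mu$ is locally elliptic, then $\ncm\le\calE(G)$.
\item\label{ea} If $G$ is countable and $\mu$ is elementary amenable, then $\ncm$ is elementary amenable.
\end{enumerate}

All three hold for Dirac masses. Statements \ref{ell} and \ref{ea} are the exact analogues of the theorem of \cite{BDL}. In \cite[Question 1.6]{CGGL} it is asked whether Statement \ref{cpt} holds, and whether Statement \ref{ell} holds for compact $\mu$.

We show that all three statements are false in general. Our main result refutes \ref{ell} and \ref{ea} at once, in a discrete group.

\begin{theorem}\label{thm:main}
There is an infinite, finitely generated group $\Gamma$ with an ergodic, locally finite IRS $\mu$ such that $\ncm=\Gamma$. The group $\Gamma$ is amenable but not elementary amenable.
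\end{theorem}

The IRS comes from an action on a rooted tree, whose boundary we equip with the uniform probability measure.

\begin{theorem}\label{thm:tree}
For every $r\ge3$ there is an infinite group $\Gamma=\langle s_1,\dots,s_r\rangle$ of automorphisms of a locally finite rooted tree, transitive on each level, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{stab} The stabiliser of every boundary point is locally finite.
\item\label{fat} Each $s_i$ fixes a set of boundary points of measure greater than $1-3/r$.
\item\label{tor} $\Gamma$ is a torsion group.
\item\label{dim} $\Gamma$ has asymptotic dimension one.
\end{enumerate}
\end{theorem}

Passing to a quotient removes the relevant radicals altogether.

\begin{corollary}\label{cor:ji}
There is a finitely generated group that has a non-trivial ergodic locally finite IRS, but no non-trivial elementary amenable normal subgroup.
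\end{corollary}

The familiar amenable groups that are not elementary amenable, such as Grigorchuk's group \cite{Gri} and the simple groups of Juschenko--Monod \cite{JM}, cannot serve here. Their non-trivial IRSs contain derived subgroups of rigid stabilisers \cite{Zhe}, and these are not locally finite. Those groups also contain direct products of arbitrarily many infinite finitely generated groups, so their asymptotic dimension is infinite; compare \cite{Smi}. By contrast, our group contains no product of two infinite finitely generated groups. We know of no earlier example as in the following corollary, which is of independent interest.

\begin{corollary}\label{cor:dim}
There is a finitely generated, residually finite, amenable group of asymptotic dimension one that is not elementary amenable.
\end{corollary}

Statement \ref{cpt} fails for a much simpler reason. The next example answers the first half of \cite[Question 1.6]{CGGL}.

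\begin{example}\label{exa:compact}
Let $X=\{0,1\}^{\mathbb N}\setminus\{1^\infty\}$ with the fair coin measure. It is the disjoint union of the cylinders $X_n=[1^{n-1}0]$, $n\ge1$. Let $\Delta$ be the countable group generated by the prefix exchanges that swap two cylinders of equal length contained in $X$. It acts ergodically, and each of its elements is the identity on all but finitely many $X_n$. Let $M_k$ be the compact group of finitely additive $\bbZ/2$-valued measures $m$ on the compact open subsets of $X$ with $m(X_n)=0$ for all $n>k$. Give $M=\bigcup_kM_k$ the topology in which every $M_k$ is open, and put $G=M\rtimes\Delta$. The subgroup of order two generated by the Dirac measure at a random point of $X$ is an ergodic compact IRS of $G$.

We claim that $\calW(G)=1$. Let $0\neq m\in M$. For every large $n$, some cylinder of length $n$ in $X$ has $m$-measure $1$, and an element of $\Delta$ moves it onto $X_n$. Hence the orbit of $m$ lies in no $M_k$, so it is not relatively compact. A compact normal subgroup of $G$ therefore meets $M$ trivially, and so centralises $M$. Since $M$ is its own centraliser, that subgroup is trivial.
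\end{example}

We do not address the remaining questions of \cite{CGGL}. Theorem \ref{thm:main} does show that a proof that compact IRSs lie in $\calE(G)$ has to use more than their local ellipticity. Our construction leaves the following open.

\begin{question}
Can the group in Theorem \ref{thm:main} be simple? Can the IRS have finite exponent?
\end{question}

\begin{remark}
By \ref{stab} and \ref{fat}, any $d\le r/3$ conjugates of the generators of $\Gamma$ have a common fixed point, and therefore generate a finite subgroup. This recalls Golod's groups \cite{Gol}, but here the group is amenable.
\end{remark}

We obtain $\Gamma$ as a quotient of a free group, from a sequence of actions on periodic, line-like graphs. The words labelling closed paths in a bounded segment must eventually generate a finite group. We achieve this by inserting finite \emph{barriers}, which these words cannot cross although the free group can. Barriers are inserted rarely, so the generators keep a positive proportion of fixed points. The difficulty is to insert new barriers without destroying the relations created by the old ones.

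The language of labelled graphs is that of Stallings \cite{Sta}. Making prescribed subgroups finite in successive quotients is a well-known strategy. The closest precedents known to us are the groups of Ershov--Jaikin-Zapirain \cite{EJ}, the actions with finite orbits of Olshanskii \cite{Ols}, and Wise's special quotient theorem \cite{Wis}, which suggested our barriers. Line-like Schreier graphs were used to build amenable torsion groups by Nekrashevych \cite{Nek}. None of these results is needed below: the proof of Theorem \ref{thm:tree} is elementary and self-contained.

\section{Preliminaries}

Fix $r\ge3$ and let $F$ be the free group on $s_1,\dots,s_r$. Its elements are reduced words, and all actions are on the right. We view an $F$-set as a directed graph, with an edge labelled $s_i$ from $x$ to $xs_i$ for all $x$ and $i$. A path may cross an edge backwards, in which case it reads the inverse of the label. Thus each $w\in F$ labels exactly one path starting at $x$, and this path ends at $xw$. Equivariant maps between transitive $F$-sets are coverings.

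A \emph{finite graph} will mean a finite connected subgraph of an $F$-set, not necessarily induced. A \emph{copy} of it is its image under a label-preserving embedding. For a finite graph $C$, let $L(C)\subseteq F$ be the set of words that label a path in $C$. For a vertex $x$, let $\pi_1(C,x)\subseteq L(C)$ be the subgroup of words that label a closed path in $C$ at $x$. The set $L(C)$ is closed under inverses and subwords, and it is covered by finitely many sets of the form $u^{-1}\pi_1(C,x)u'$.

\begin{definition}
A \emph{line} is an $F$-set $Y=\Phi\times\bbZ$, with $\Phi$ finite, that satisfies the conditions below. We call $\Phi\times\{j\}$ the \emph{level} $j$.
\begin{enumerate}[label=(\roman*)]
\item The action commutes with the shift $(\phi,j)\mapsto(\phi,j+1)$.
\item Every edge joins points in the same level or in consecutive levels, and the second case occurs.
\item The edges within a level connect all points of that level.
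\end{enumerate}
\end{definition}

A line $Y$ is transitive. We write $Y/m$ for the finite $F$-set $\Phi\times\bbZ/m$, and $Y[n]$ for the subgraph induced on the levels $-n,\dots,n$. The proportion of points in a level that are fixed by $s_i$ is denoted $\fix_Y(s_i)$. A word $w$ is \emph{slow} on $Y$ if every path in $Y$ labelled $w$ meets at most two levels. The set of slow words is denoted $\Slow(Y)$.

\begin{example}\label{exa:Y0}
Let $Y_0=\bbZ$, where $s_i$ swaps $x$ and $x+1$ whenever $x\equiv i \pmod r$ and fixes all other points. This is a line whose level $j$ is $\{jr+1,\dots,jr+r\}$, and $\fix_{Y_0}(s_i)=1-2/r$.
\end{example}

Given a line $Y=\Phi\times\bbZ$, let $\bar F$ be the image of $F$ in $\Sym(Y)$, and let $T$ be the kernel of the action of $\bar F$ on $Y/1=\Phi$. An element $t\in T$ acts by $(\phi,j)\mapsto(\phi,j+t_\phi)$ for certain integers $t_\phi$. So $T$ is a normal subgroup of finite index in $\bar F$, and it embeds in $\bbZ^\Phi$.

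\begin{lemma}\label{lem:line}
With this notation, the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{slowfinite} The image of $\Slow(Y)$ in $\bar F$ is finite.
\item\label{generic} Some $v\in T$ has $v_\phi\neq0$ for all $\phi\in\Phi$.
\item\label{rank} If every generator has a fixed point in $Y$, then $T$ has rank at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $\bar F$ is determined by its restriction to level $0$, and a slow word maps level $0$ into $Y[1]$. This gives \ref{slowfinite}.

Since $Y$ is infinite and transitive, $T$ has no finite orbit. Hence each homomorphism $t\mapsto t_\phi$ is non-zero. A free abelian group is not a finite union of kernels of non-zero homomorphisms to $\bbZ$, which gives \ref{generic}.

For \ref{rank}, suppose that $T$ is cyclic. Then each map $t\mapsto t_\phi$ is injective. Let $s$ be a generator, and say it fixes $(\phi,0)$. For $t\in T$, the elements $t$ and $s^{-1}ts$ have the same $\phi$-coordinate, so $s$ centralises $T$. Moreover, $s^{[\bar F:T]}\in T$ has $\phi$-coordinate zero, so $s$ has finite order in $\bar F$. Thus $\bar F$ is generated by finitely many elements of finite order and its centre has finite index. By Schur's theorem its commutator subgroup is finite. Hence $\bar F$ is finite, which is absurd.
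\end{proof}

\section{Twisting along ports}

A \emph{weighted graph} is a finite graph $\Lambda$ with a function $c$ from its edges to $\{-1,0,1\}$. An edge $e$ is \emph{active} if $c(e)\neq0$. The \emph{weight} of a path is the sum of the weights of its edges, where an edge crossed backwards counts with the opposite sign.

\begin{definition}
Let $\Lambda$ be a weighted graph.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda$ is a \emph{port} if it has an active edge and its inactive edges connect all of its vertices.
\item $\Lambda$ is \emph{safe} for $w\in F$ if the following holds for every active edge $e$ and every position in $w$ whose letter is the label of $e$ or its inverse. There is a path in $\Lambda$ labelled $w$ that crosses $e$ at this position, and if this path is closed, then it has weight zero.
\end{enumerate}
\end{definition}

We record three immediate facts. A port contains a closed path of weight $1$. Deleting the active edges of disjoint copies of a port does not disconnect a graph. If $\Lambda$ is safe for $w$, then so is every finite connected cover of $\Lambda$, with the lifted weights.

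Suppose that an $F$-set $X$ contains disjoint copies $\Lambda\times\{j\}$, $j\in J$, of a weighted graph $\Lambda$, and let $\sigma$ be a permutation of $J$. We define the \emph{twisted} $F$-set $X^\sigma$ as follows. For every edge $e$ of $\Lambda$, say from $x$ to $x'$, and every $j\in J$, the edge from $(x,j)$ to $(x',j)$ is redirected to end at $(x',\sigma^{c(e)}(j))$. All other edges are kept. Each generator still acts by a bijection.

\begin{lemma}\label{lem:twist}
Let $X^\sigma$ be as above.
\begin{enumerate}[label=(\alph*)]
\item\label{proj} Let $\pi\colon X\to\Theta$ be an equivariant map such that $\pi(x,j)$ is independent of $j$ for each vertex $x$ of $\Lambda$. Then $\pi$ is also equivariant on $X^\sigma$.
\item\label{rel} If $\Lambda$ is safe for $w$ and $w$ acts trivially on $X$, then $w$ acts trivially on $X^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{proj} is clear. For \ref{rel}, let $\gamma$ be the closed path labelled $w$ at a point $z$ of $X$. If $\gamma$ crosses no active edge of any copy, then it is also a path in $X^\sigma$. Otherwise, since a path with a given label is determined by any one of its steps, safety shows that $\gamma$ lies in a single copy $\Lambda\times\{j\}$ and has weight zero. The path labelled $w$ at $z$ in $X^\sigma$ then runs over the same edges of $\Lambda$. After an initial segment of weight $k$ it is in the copy $\sigma^k(j)$. So it is closed.
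\end{proof}

\section{Barriers}

We now build a finite $F$-set with two ports that cannot be joined by any word from a prescribed segment of a line.

\begin{proposition}\label{prop:barrier}
Let $Y$ be a line in which every generator has a fixed point. Let $\Lambda$ be a port contained in level $0$ of $Y$, with $L(\Lambda)\subseteq\Slow(Y)$, and let $n\ge1$. Then there is a finite transitive $F$-set $B$ containing disjoint copies $\Lambda^0,\Lambda^1$ of $\Lambda$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{Bcover} there is an equivariant map $B\to Y/n$ that agrees with the natural map $\Lambda\to Y/n$ on both copies;
\item\label{Bblock} no word in $L(Y[n])$ labels a path from $\Lambda^0$ to $\Lambda^1$;
\item\label{Brel} if $w$ acts trivially on $Y$ and $\Lambda$ is safe for $w$, then $w$ acts trivially on $B$;
\item\label{Btor} every word of length at most $n$ has a positive power that labels a closed path in $B$ avoiding $\Lambda^0\cup\Lambda^1$.
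\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar F$ and $T$ be as in Lemma \ref{lem:line}, and write $qT$ for the group of $q$-th powers in $T$, which is normal in $\bar F$. Fix a vertex $y_0=(\phi_0,0)$ of $\Lambda$. Let $A\subseteq\bar F$ be the image of the set of words labelling paths in $\Lambda$ that start at $y_0$. Let $\Sigma\subseteq A$ be the image of $\pi_1(\Lambda,y_0)$, so that $\Sigma A=A$. Since these words are slow, $A$ is finite, and each of its elements changes the level of any point by at most one.

By Lemma \ref{lem:line}\ref{generic} we can choose $v\in T$ with $|v_\phi|>2n+2$ for all $\phi$. Then choose a multiple $q$ of $n$ with
\[
q>2\max_\phi|v_\phi| \qquad\text{and}\qquad q>2(n+1)|A|^2 .
\]
Let $B_0$ be the finite $F$-set of right cosets $[g]=\Sigma\,(qT)\,g$, $g\in\bar F$. The map $[g]\mapsto y_0g$ is a covering $B_0\to Y/q$. Let $\Lambda_*$ be the component through $[1]$ of the preimage of $\Lambda$. Let $\tilde\Lambda$ be the component through $[v]$ of the preimage of the translate of $\Lambda$ to level $v_{\phi_0}$. Both are connected covers of $\Lambda$, with vertex sets
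\[
\{[g]\mid g\in A\} \qquad\text{and}\qquad \{[vg]\mid g\in A\}
\]
respectively. Since $\Sigma$ fixes $[1]$, the graph $\Lambda_*$ is a copy of $\Lambda$.

\medskip
\emph{Claim. No word in $L(Y[n])$ labels a path from $\Lambda_*$ to $\tilde\Lambda$. In particular, these graphs are disjoint.}

Suppose that $[g]w=[vg']$ with $g,g'\in A$. Then in $\bar F$ we have $gw=htvg'$ for some $h\in\Sigma$ and $t\in qT$. Hence
\[
w=(h^{-1}g)^{-1}\,(tv)\,g', \qquad\text{with } h^{-1}g,\ g'\in A .
\]
Every coordinate of $t$ is a multiple of $q$, so $|t_\phi+v_\phi|\ge|v_\phi|>2n+2$ for all $\phi$. Therefore $w$ changes the level of \emph{every} point of $Y$ by more than $2n$. Such a word cannot label a path in $Y[n]$. This proves the claim.

\medskip
The port $\Lambda$ has a closed path of weight $1$, and some power of this path lifts to a closed path in $\tilde\Lambda$. Let $p$ be a prime that does not divide the weight of this lift. Take the disjoint union $B_0\times\bbZ/p$ of $p$ copies of $B_0$, and twist it along the graphs $\tilde\Lambda\times\{j\}$ by $j\mapsto j+1$. Call the result $B$. It is a cyclic cover of $B_0$ of degree $p$, and it is connected by the choice of $p$. Put $\Lambda^j=\Lambda_*\times\{j\}$ for $j=0,1$.

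The composition $B\to B_0\to Y/q\to Y/n$ gives \ref{Bcover}.

Consider a path in $B$ that starts in $\Lambda^0$ and is labelled by a word in $L(Y[n])$. By the claim, applied to the prefixes of this word, its projection to $B_0$ avoids $\tilde\Lambda$. So the path stays in $B_0\times\{0\}$, which gives \ref{Bblock}.

A word that acts trivially on $Y$ acts trivially on $B_0$. Safety passes to the cover $\tilde\Lambda$, so \ref{Brel} follows from Lemma \ref{lem:twist}\ref{rel}.

Finally, let $w$ have length at most $n$ and put $N=[\bar F:T]$. The element $w^{qN}$ lies in $qT$, so each cycle of $w$ on $B_0$ has length at most $qN$. By Lemma \ref{lem:line}\ref{rank} we have $|B_0|\ge Nq^2/|A|$. Hence $w$ has at least $q/|A|$ cycles. Each cycle traces a closed path. A given vertex lies on at most $n+1$ of these paths, one for each prefix of $w$, and $\Lambda_*\cup\tilde\Lambda$ has at most $2|A|$ vertices. By the choice of $q$, one of the paths avoids $\Lambda_*\cup\tilde\Lambda$. It lifts to a closed path in $B$, which gives \ref{Btor}.
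\end{proof}

\section{Inserting barriers into a line}

The next proposition is the inductive step. The new line consists of long circles, each a quotient of the old line, joined to one another by barriers.

\begin{proposition}\label{prop:step}
Let $Y$, $\Lambda$ and $n$ be as in Proposition \ref{prop:barrier}, and let $\varepsilon>0$. Then there is a line $Y'$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{cover} there is an equivariant map $Y'/1\to Y/n$;
\item\label{slow} level $0$ of $Y'$ contains a copy of $Y[n]$, and $L(Y[n])\subseteq\Slow(Y')$;
\item\label{port} level $0$ of $Y'$ contains a port that is safe for every word in $\Slow(Y)$;
\item\label{keep} if $w$ acts trivially on $Y$ and $\Lambda$ is safe for $w$, then $w$ acts trivially on $Y'$;
\item\label{ratio} $\fix_{Y'}(s_i)\ge\fix_Y(s_i)-\varepsilon$ for all $i$;
\item\label{period} every word of length at most $n$ has a positive power that labels a closed path within level $0$ of $Y'$.
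\end{enumerate}
\end{proposition}

\begin{proof}
Write $Y=\Phi\times\bbZ$, and take $B,\Lambda^0,\Lambda^1$ from Proposition \ref{prop:barrier}. Let $a>n$ be a multiple of $n$, to be chosen large, and put $O=Y/3a$. Let $\Lambda^2$ and $\Lambda^3$ be the translates of $\Lambda$ to the levels $a$ and $2a$ of $O$. Define $Y'$ by twisting the disjoint union $(O\sqcup B)\times\bbZ$ by the involution that exchanges the following copies of $\Lambda$:
\[
\Lambda^2\times\{j\}\longleftrightarrow\Lambda^0\times\{j\},
\qquad
\Lambda^1\times\{j\}\longleftrightarrow\Lambda^3\times\{j+1\}
\qquad(j\in\bbZ).
\]
Write $O_j=O\times\{j\}$ and $B_j=B\times\{j\}$. Since $\Lambda$ is a port, each of these pieces remains connected by its unchanged edges. The redirected edges join the pieces in a chain
\[
\cdots\ -\ O_j\ -\ B_j\ -\ O_{j+1}\ -\ B_{j+1}\ -\ \cdots .
\]
The construction commutes with the shift. So $Y'$ is a line, whose level $j$ is $O_j\cup B_j$.

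\smallskip
\ref{cover} Both $O$ and $B$ map equivariantly to $Y/n$. As $n$ divides $a$, these maps agree on all four copies of $\Lambda$. By Lemma \ref{lem:twist}\ref{proj} we get an equivariant map $Y'\to Y/n$, and it is invariant under the shift.

\smallskip
\ref{slow} The levels $-n,\dots,n$ of $O$ avoid $\Lambda^2$ and $\Lambda^3$, so $O_0$ contains a copy of $Y[n]$. A path in $Y'$ that meets three levels must traverse some $B_j$. It then has a subpath inside $B_j$ that joins $\Lambda^0\times\{j\}$ and $\Lambda^1\times\{j\}$. By Proposition \ref{prop:barrier}\ref{Bblock}, its label is not in $L(Y[n])$.

\smallskip
\ref{port} Let $\Lambda'$ be the graph obtained from $O$ by deleting the active edges of $\Lambda^2$ and $\Lambda^3$. We identify it with a subgraph of $Y'$ on the vertex set $O_0$. Give weight $1$ to the edges from level $-1$ to level $0$ of $O$, weight $-1$ to the edges from level $0$ to level $-1$, and weight $0$ to all other edges. There is an active edge. The levels $0,\dots,3a-1$ span a connected subgraph of $Y$, and the deleted edges can be bypassed inside $\Lambda^2$ and $\Lambda^3$. So $\Lambda'$ is a port.

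Let $w\in\Slow(Y)$. A path in $Y$ labelled $w$ that crosses an edge between the levels $-1$ and $0$ stays in these two levels. It therefore maps injectively into $\Lambda'$, and its weight is the level of its end minus the level of its start. Hence $\Lambda'$ is safe for $w$.

\smallskip
\ref{keep} Such a word acts trivially on $O$, and on $B$ by Proposition \ref{prop:barrier}\ref{Brel}. Now apply Lemma \ref{lem:twist}\ref{rel}.

\smallskip
\ref{ratio} A level of $Y'$ has $3a|\Phi|+|B|$ points, of which at least $(3a-2)|\Phi|\fix_Y(s_i)$ are fixed by $s_i$. Since $B$ does not depend on $a$, it suffices to take $a$ large.

\smallskip
\ref{period} The closed paths of Proposition \ref{prop:barrier}\ref{Btor} are not affected by the twisting.
\end{proof}

\section{The group}

We iterate Proposition \ref{prop:step}. Each new port is used only after a delay, once its words have become slow.

Start with the line $Y_0$ of Example \ref{exa:Y0}. Let $\Lambda_{-1}=\Lambda_0$ be the port consisting of the vertex $3$ and its loop labelled $s_1$, with weight $1$. Then $L(\Lambda_0)=\langle s_1\rangle\subseteq\Slow(Y_0)$. Given $Y_k$, put
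\[
n_k=2k+2,\qquad \varepsilon_k=2^{-k-2}/r,\qquad C_k=Y_k[n_k].
\]
Apply Proposition \ref{prop:step} to $Y_k$, $n_k$, $\varepsilon_k$ and a copy of $\Lambda_{k-1}$ in level $0$ of $Y_k$. Call the resulting line $Y_{k+1}$, and call the port provided by \ref{port} $\Lambda_{k+1}$.

Let us check that this is legitimate for $k\ge1$. The port $\Lambda_{k-1}$ is contained in $C_{k-1}$. By \ref{slow}, level $0$ of $Y_k$ contains a copy of it, and $L(\Lambda_{k-1})\subseteq\Slow(Y_k)$. Every generator has a fixed point in $Y_k$, because \ref{ratio} gives
\begin{equation}\label{eq:fix}
\fix_{Y_k}(s_i)\ \ge\ 1-\frac2r-\sum_{l\ge0}\varepsilon_l\ =\ 1-\frac5{2r}\ >\ 0 .
\end{equation}
By \ref{slow} we also have
\begin{equation}\label{eq:nested}
L(C_k)\subseteq L(C_{k+1})\cap\Slow(Y_{k+1})\qquad\text{for all }k\ge0 .
\end{equation}

Put $\Theta_k=Y_k/n_k$. By \ref{cover} there are equivariant maps $\Theta_{k+1}\to Y_{k+1}/1\to\Theta_k$. After adding a root, the finite transitive $F$-sets $\Theta_k$ are the levels of a rooted tree with boundary $\partial=\varprojlim\Theta_k$. We define $\Gamma$ to be the image of $F$ in the automorphism group of this tree. It is infinite, since $|\Theta_k|\to\infty$.

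\begin{lemma}\label{lem:finite}
For every $k$, the image of $L(C_k)$ in $\Gamma$ is finite.
\end{lemma}

\begin{proof}
It suffices to show this for $\pi_1(C_k,x)$, where $x$ is a vertex of $C_k$. By \eqref{eq:nested}, this group consists of words that are slow on $Y_{k+3}$. By Lemma \ref{lem:line}\ref{slowfinite}, it has a subgroup $K$ of finite index that acts trivially on $Y_{k+3}$.

Let $l\ge k+3$. The line $Y_{l+1}$ was built from $Y_l$ using the port $\Lambda_{l-1}$. By \ref{port}, this port is safe for every word in $\Slow(Y_{l-2})$, and by \eqref{eq:nested} we have
\[
K\subseteq L(C_k)\subseteq L(C_{l-3})\subseteq\Slow(Y_{l-2}).
\]
By \ref{keep} and induction, $K$ acts trivially on $Y_l$ for all $l\ge k+3$. Hence it acts trivially on the tree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
\ref{stab} Suppose that $w_1,\dots,w_m\in F$ fix $\xi\in\partial$. Choose $k$ such that all $w_i$ have length less than $n_k$, and lift the image of $\xi$ in $\Theta_k$ to a point $y\in Y_k$. Each $w_i$ fixes $y$ modulo $n_k$ and changes its level by less than $n_k$, so it fixes $y$. After shifting, we may assume that $y$ is in level $0$. Then $w_1,\dots,w_m\in\pi_1(C_k,y)$. By Lemma \ref{lem:finite} they generate a finite subgroup of $\Gamma$.

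\smallskip
\ref{fat} The fixed set of $s_i$ in $\partial$ is the decreasing intersection of the preimages of its fixed sets in the $\Theta_k$. By \eqref{eq:fix}, each of these has measure at least $1-5/(2r)$.

\smallskip
\ref{tor} Let $w\in F$ have length at most $n_k$. By Proposition \ref{prop:step}\ref{period}, a positive power of $w$ lies in $\pi_1(C_{k+1},x)$ for some $x$. This group has finite image in $\Gamma$ by Lemma \ref{lem:finite}.

\smallskip
\ref{dim} An infinite finitely generated group has asymptotic dimension at least one. For the upper bound we must find, for each $R\ge1$, a colouring of $\Gamma$ with two colours such that monochromatic chains with steps of length at most $R$ have uniformly bounded diameter; see \cite{BD}.

Choose $k$ with $h:=n_k/2\ge R$, and fix $\theta\in\Theta_k$. Colour $g\in\Gamma$ according to whether the level of $\theta g$ lies in $[0,h)$ or in $[h,2h)$ modulo $2h$. Let $g_0,\dots,g_m$ be a monochromatic chain, where $g_i=g_{i-1}u_i$ for words $u_i$ of length at most $R$. Lift $\theta g_0$ to $y\in Y_k$. The levels of $Y_k$ of the given colour form intervals of $h$ integers, and distinct intervals are at distance more than $h$. So all the points $yu_1\cdots u_i$ lie over a single interval. Up to a shift, the path from $y$ that reads $u_1,\dots,u_m$ in turn therefore stays in the levels $-h,\dots,2h$, and hence in $C_k$. Thus $g_0^{-1}g_m$ lies in the image of $L(C_k)$, which is finite by Lemma \ref{lem:finite}.
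\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:dim}]
Take $\Gamma$ from Theorem \ref{thm:tree}. It is residually finite, as it acts faithfully on a locally finite rooted tree. The uniform measure on $\partial$ is invariant, and it is ergodic because $\Gamma$ is transitive on each level. Let $\mu$ be the law of the stabiliser of a random point of $\partial$. This is an ergodic IRS, and it is locally finite by \ref{stab}. By \ref{fat}, each generator belongs to the random subgroup with positive probability, so $\ncm=\Gamma$.

Locally finite groups are amenable, so $\Gamma$ is amenable by \cite{BDL}. Every elementary amenable torsion group is locally finite \cite{Chou}. Since $\Gamma$ is an infinite, finitely generated torsion group, it is not elementary amenable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ji}]
Being infinite and finitely generated, $\Gamma$ has an infinite quotient $Q$ all of whose non-trivial normal subgroups have finite index. The image of $\mu$ is an ergodic, locally finite IRS of $Q$ whose normal closure is $Q$. A non-trivial elementary amenable normal subgroup would make the torsion group $Q$ elementary amenable, and hence finite by \cite{Chou}.
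\end{proof}

\end{document}
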